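\documentclass[aps,prl,twocolumn,10pt]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand\Tr{\mathop{\rm Tr}\nolimits}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Genuinely Entangled Subspaces of Maximal Dimension Can Be Distillable Across Every Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genuinely entangled subspace of $N$ qudits has dimension at most $(d-1)(d^{N-1}-1)$. We give an explicit subspace of this dimension on which every state has non-positive partial transpose, and is even one-copy distillable, across every bipartition. The construction works for arbitrary local dimensions. It extends Johnston's bipartite theorem to all cuts at once and answers a question of Makuta, Kuzaka, and Augusiak. From it we obtain, in closed form, a single state all of whose partial transposes have the largest possible number of negative eigenvalues. We also determine every possible inertia of a bipartite partial transpose, of a multipartite entanglement witness, and of a $k$-block-positive operator.
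\end{abstract}

\maketitle

Consider $N\geq 2$ parties with state space $\cl{H}=\bb{C}^{d_1}\otimes\cdots\otimes\bb{C}^{d_N}$, where each $d_t\geq 2$, and write $D:=d_1\cdots d_N$ and $d:=\min_t d_t$. A \emph{cut} divides the parties into a nonempty set $A$ and its nonempty complement $\bar A$. We denote the dimensions of the two sides by $D_A$ and $D_{\bar A}$. A pure state is \emph{genuinely entangled} if it is not a product across any cut, and a subspace is genuinely entangled if all of its pure states are.

For mixed states, the standard test of entanglement across a cut uses the transposition $\Gamma_A$ of the parties in $A$. If $\rho^{\Gamma_A}$ has a negative eigenvalue, then $\rho$ is entangled across that cut \cite{P96}, and it is said to have \emph{non-positive partial transpose (NPT)} there. If moreover $\bra{\psi}\rho^{\Gamma_A}\ket{\psi}<0$ for some $\ket{\psi}$ of Schmidt rank at most $2$, then $\rho$ is \emph{$1$-distillable} across the cut. This condition is strictly stronger than being NPT, and it guarantees that the two sides can distill Bell pairs from copies of $\rho$ \cite{HHH98,DSSTT00}.

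A subspace of $\bb{C}^{m_1}\otimes\cdots\otimes\bb{C}^{m_r}$ with no nonzero product vector has codimension at least $1+\sum_t(m_t-1)$, and this bound is attained \cite{Wal02,Par04}. Johnston \cite{Joh13} proved that for $r=2$ it is attained by a subspace that supports only NPT states. Following partial results in \cite{SAS14}, Johnston, Lovitz, and Puzzuoli \cite{JLP19} proved the same for all $r$, with ``NPT'' meaning NPT across \emph{at least one} cut. Much less has been known when \emph{every} cut is required. Such a subspace is genuinely entangled, so its dimension is at most $(d-1)(D/d-1)$ \cite{DA18}. Genuinely entangled subspaces of that dimension were constructed by Demianowicz \cite{Dem22}, and subspaces that are NPT or distillable across every cut were constructed in \cite{AHB19,Ant22,MKA23,ZGY26}. Makuta, Kuzaka, and Augusiak \cite{MKA23} asked for a general construction that has both maximal dimension and the NPT property across every cut. For equal prime local dimensions, their subspaces occupy a fraction of $\cl{H}$ that is at most $1/d^2$ and tends to $0$ as $N$ grows, while the upper bound allows a fraction tending to $1-1/d$.

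Our main result is that the upper bound is always attained, even with $1$-distillability in place of NPT. In fact, one chain of nested subspaces is optimal for every way of grouping the parties, so the extremal dimensions found in \cite{Joh13,JLP19} appear as special cases.

We also sharpen what is known about eigenvalues. The partial transpose of an $m\otimes n$ state has at most $(m-1)(n-1)$ negative eigenvalues \cite{Ran13}, and Johnston \cite{Joh13} showed that a state attaining this bound can be found by semidefinite programming. We write down one state that attains it across all $2^{N-1}-1$ cuts. We then find all possible \emph{inertias} of a partial transpose, that is, all possible numbers of positive, negative, and zero eigenvalues. To our knowledge, the full list was previously available only for $2\otimes n$ \cite{SCZ20} and $3\otimes 3$ \cite{FCXS22,LYSC24}.

We now define the subspaces. Label the standard basis vector $\ket{x_1}\cdots\ket{x_N}$ of $\cl{H}$ by the integer $x=\sum_t x_t\,d_{t+1}\cdots d_N$, so that $0\leq x<D$. For $1\leq K<D$, let
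\begin{align*}
 \cl{S}_K:={\rm span}\Big\{\sum_{j=0}^{K}(-1)^j\binom{K}{j}\ket{x+j}:0\leq x<D-K\Big\}.
\end{align*}
The spanning vectors are linearly independent, so $\dim\cl{S}_K=D-K$. With the convention $0^0=1$, also define
\begin{align*}
 \ket{u_k}:=\sum_{x=0}^{D-1}\frac{x^k}{k!}\ket{x},\qquad k\geq 0.
\end{align*}
The vectors $\ket{u_0},\ldots,\ket{u_{K-1}}$ are linearly independent. They are orthogonal to $\cl{S}_K$, because a $K$th finite difference annihilates polynomials of degree less than $K$. Hence they span $\cl{S}_K^\perp$.

The subspace $\cl{S}_K$ is a limiting form of the Vandermonde constructions of \cite{Dem22,DVA23}, in which all of the nodes merge at $1$. The new observation is that, for any grouping of the parties, a local change of basis makes its defining equations triangular with respect to total degree. Johnston's idea of examining the first nonzero anti-diagonal \cite{Joh13} (see also \cite{JLP19}) then applies.

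\begin{theorem}\label{thm:subspace}
Let $A_1,\ldots,A_r$ be a partition of the parties into $r\geq2$ groups, and let $K\geq 1+\sum_t(D_{A_t}-1)$. Then every state with range in $\cl{S}_K$ is $1$-distillable across at least one of the cuts $A_t|\bar A_t$.

In particular, if $K=d+D/d-1$, then $\cl{S}_K$ has dimension $(d-1)(D/d-1)$, and every state with range in it is $1$-distillable, and hence NPT, across every cut.
\end{theorem}

\begin{proof}
Index a product basis for the $r$ groups by $i=(i_1,\ldots,i_r)$ with $0\leq i_t<D_{A_t}$, and write $|i|:=\sum_t i_t$. We use an invertible matrix $L=L_1\otimes\cdots\otimes L_r$, with each $L_t$ real and acting on the group $A_t$, such that for all $k\geq0$,
\begin{align}\label{eq:L}
 \bra{i}L\ket{u_k}\in
 \begin{cases}
 \{0\} & \text{if } |i|>k,\\
 \{1\} & \text{if } |i|=k,\\
 [0,D^{k-|i|}] & \text{if } |i|<k.
 \end{cases}
\end{align}
We construct $L$ at the end of the proof.

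Let $\rho$ be a state with range in $\cl{S}_K$, and set $\sigma:=(L^T)^{-1}\rho L^{-1}$. Then $\sigma$ is nonzero and positive semidefinite, and $\sigma L\ket{u_k}=0$ for all $k<K$. Among the indices $i$ with $\sigma_{ii}>0$, choose one for which $s:=|i|$ is smallest. By positivity, every row and column of $\sigma$ whose index $j$ has $|j|<s$ vanishes. Since $s\leq\sum_t(D_{A_t}-1)<K$, Eq.~\eqref{eq:L} gives
\begin{align*}
 0=\bra{i}\sigma L\ket{u_s}=\sum_{|j|=s}\sigma_{ij}.
\end{align*}
The term $\sigma_{ii}$ is positive, so $\sigma_{ij}\neq0$ for some $j\neq i$ with $|j|=s$. As $|i|=|j|$, there is a $t$ with $j_t<i_t$.

Let $i'$ and $j'$ be obtained from $i$ and $j$ by exchanging their $t$th coordinates, and write $\Gamma:=\Gamma_{A_t}$. Then $|i'|<s$, so the principal submatrix of $\sigma^\Gamma$ indexed by $i'$ and $j'$ is
\begin{align*}
 \begin{bmatrix}0&\sigma_{ij}\\ \overline{\sigma_{ij}}&\sigma_{j'j'}\end{bmatrix}.
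\end{align*}
Its determinant is negative, so $\bra{\psi}\sigma^\Gamma\ket{\psi}<0$ for some $\ket{\psi}$ in the span of $\ket{i'}$ and $\ket{j'}$. Because $L$ is real and is a product across the cut, we have $\rho^\Gamma=L^T\sigma^\Gamma L$. Thus $L^{-1}\ket{\psi}$ has Schmidt rank at most $2$, and $\rho^\Gamma$ has negative expectation in it. This proves the first statement. The second follows by taking $r=2$, since every cut has $d\leq D_A\leq D/d$ and hence $D_A+D_{\bar A}\leq d+D/d$.

It remains to construct $L$. Fix a group $A_t$. Its contribution to the label $x$ takes distinct nonnegative values $\alpha_0,\alpha_1,\ldots$ on its standard basis vectors $\ket{0},\ket{1},\ldots$. Let $\beta_t$ be the largest of these values, so that $\sum_t\beta_t=D-1$, and put $\ket{f^t_k}:=\sum_a(\alpha_a^k/k!)\ket{a}$. Since $x$ is the sum of the $r$ contributions, the multinomial theorem gives
\begin{align}\label{eq:multi}
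 \ket{u_k}=\sum_{k_1+\cdots+k_r=k}\ket{f^1_{k_1}}\otimes\cdots\otimes\ket{f^r_{k_r}}.
\end{align}
Let $L_t$ be the invertible lower triangular matrix with entries
\begin{align*}
 \bra{c}L_t\ket{a}:=c!\prod_{\substack{0\leq b\leq c\\ b\neq a}}\frac{1}{\alpha_a-\alpha_b},\qquad a\leq c.
\end{align*}
Its row $c$ computes $c!$ times the divided difference at the nodes $\alpha_0,\ldots,\alpha_c$. That divided difference of $z^k$ is $0$ if $k<c$. Otherwise it is the sum of all $\binom{k}{c}$ monomials of degree $k-c$ in the nodes. Therefore $\bra{c}L_t\ket{f^t_k}$ is $0$ if $k<c$, is $1$ if $k=c$, and lies between $0$ and $\beta_t^{k-c}/(k-c)!$ if $k>c$.

When we apply $\bra{i}L$ to Eq.~\eqref{eq:multi}, only the terms with $k_t\geq i_t$ for all $t$ survive. There are no such terms if $|i|>k$, and there is exactly one, equal to $1$, if $|i|=k$. If $|i|<k$, they are nonnegative and sum to at most $(\sum_t\beta_t)^{k-|i|}/(k-|i|)!$. This establishes Eq.~\eqref{eq:L}.
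\end{proof}

The threshold on $K$ is optimal for every partition. By \cite{Wal02,Par04}, any subspace of smaller codimension contains a state that is a product over the groups, and that state is not NPT across any of the cuts $A_t|\bar A_t$. As an example, for three qubits the optimal subspace $\cl{S}_5$ is spanned by the coordinate vector $(1,-5,10,-10,5,-1,0,0)$ and its two shifts. For three qutrits we obtain dimension $16$, compared with $3$ for the stabilizer construction of \cite{MKA23}.

We next consider negative eigenvalues. The duality argument of \cite{Joh13} converts Theorem~\ref{thm:subspace} into one state for each cut, with no reason for these states to coincide. We instead work directly with the vectors $\ket{u_k}$.

\begin{theorem}\label{thm:state}
Let $K=d+D/d-1$, $g_k:=(k+1)/(k+2)$, and $0<\varepsilon\leq D^{-3D}$. Let $\rho$ be the state proportional to
\begin{align*}
 R:=\sum_{k=0}^{K-1}g_k\,\varepsilon^{2k}\ketbra{u_k}{u_k}.
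\end{align*}
Then, for every cut, $\rho^{\Gamma_A}$ has exactly $(D_A-1)(D_{\bar A}-1)$ negative eigenvalues.
\end{theorem}

\begin{proof}
Fix a cut, write $m:=D_A$, $n:=D_{\bar A}$, and $\Gamma:=\Gamma_A$, and take $L$ as in Eq.~\eqref{eq:L} for this cut. Define $E\ket{i,j}:=\varepsilon^{-i-j}\ket{i,j}$ and $\sigma:=ELRL^TE$. The matrix $EL$ is real, invertible, and a product across the cut. By Sylvester's law, $\sigma^\Gamma$ and $\rho^\Gamma$ have the same inertia.

We compare $\sigma=\sum_{k<K}g_k\ketbra{y_k}{y_k}$ with $\tau:=\sum_{k<K}g_k\ketbra{w_k}{w_k}$, where
\begin{align*}
 \ket{y_k}:=\varepsilon^kEL\ket{u_k},\qquad
 \ket{w_k}:=\sum_{i+j=k}\ket{i,j}.
\end{align*}
(The last sum is empty if $k>m+n-2$.) By Eq.~\eqref{eq:L}, the entries of $\ket{y_k}$ and $\ket{w_k}$ lie in $[0,1]$ and differ by at most $\varepsilon D$. Each entry of $\sigma-\tau$ thus has modulus at most $2K\varepsilon D$. Since $K\leq D$ and $D\geq4$, the operator norm satisfies
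\begin{align}\label{eq:pert}
 \|\sigma^\Gamma-\tau^\Gamma\|\leq2\varepsilon D^3<D^{-2D}.
\end{align}

Since $K\geq m+n-1$, the entry $\bra{i,j}\tau^\Gamma\ket{i',j'}$ equals $g_{i'+j}$ if $i-j=i'-j'$, and it is zero otherwise. So $\tau^\Gamma$ is a direct sum of $m+n-1$ blocks, one for each value of $\delta=i-j$. Index a block by $a=\min\{i,j\}\in\{0,\ldots,\ell-1\}$, where its size $\ell$ is at most $\min\{m,n\}$. The block is then $J-M$, where $J$ is the all-ones matrix and
\begin{align*}
 M_{aa'}=\frac{1}{a+a'+|\delta|+2}=\int_0^1z^{a+a'+|\delta|+1}\,dz.
\end{align*}
The integral shows that $M$ is positive definite. The denominators are at most $m+n\leq D$, so Cauchy's determinant formula gives
\begin{align*}
 \det M=\frac{\prod_{a<a'}(a'-a)^2}{\prod_{a,a'}(a+a'+|\delta|+2)}\geq D^{-\ell^2}\geq D^{-D}.
\end{align*}
All eigenvalues of $M$ are at most $\Tr(M)\leq D$, so the smallest is at least $D^{-2D}$.

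The quadratic form of $J-M$ agrees with that of $-M$ on the hyperplane orthogonal to the all-ones vector. By the min--max principle, $J-M$ has $\ell-1$ eigenvalues that are at most $-D^{-2D}$. Its remaining eigenvalue is at least $1/2$, because its diagonal entries are. Hence $\tau^\Gamma$ has $m+n-1$ positive and $(m-1)(n-1)$ negative eigenvalues, all of modulus at least $D^{-2D}$. By Eq.~\eqref{eq:pert} and Weyl's inequality, $\sigma^\Gamma$ has the same inertia.
\end{proof}

We now ask which other inertias occur. Call a Hermitian operator on $\cl{H}$ a \emph{witness} if it has a negative eigenvalue but has nonnegative expectation in every fully product vector. For $N=2$, the partial transpose of any NPT state is a witness. The largest possible number of negative eigenvalues of a witness is known \cite{Joh13,JLP19}. The next theorem shows that the number of positive eigenvalues imposes a further constraint, and that there are no others.

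\begin{theorem}\label{thm:inertia}
Let $q\geq1$. There is a witness on $\cl{H}$ with exactly $p$ positive and $q$ negative eigenvalues if and only if there are integers $1\leq c_t\leq d_t$ such that
\begin{align}\label{eq:box}
 1+\sum_{t=1}^N(c_t-1)\leq p\quad\text{and}\quad p+q\leq\prod_{t=1}^Nc_t.
\end{align}
When $N=2$, the witness can be chosen to be the partial transpose of a state.
\end{theorem}

\begin{proof}
Suppose first that Eq.~\eqref{eq:box} holds. It suffices to work in $\bigotimes_t\bb{C}^{c_t}$ and extend by zero. By \cite{Par04}, this space has a subspace $\cl{S}$ of codimension $p$ with no nonzero product vector, and $\dim\cl{S}\geq q$. Let $P$ be the orthogonal projection onto $\cl{S}^\perp$, and $Q$ the one onto a $q$-dimensional subspace of $\cl{S}$. By compactness, the expectation of $P$ is bounded away from zero on unit product vectors. So $P-\varepsilon Q$ is the required witness for small $\varepsilon>0$.

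For the last statement, let $N=2$ and define
\begin{align*}
 \ket{v(z)}:=\sum_{i<c_1,\,j<c_2}z^{i+j}\ket{i,j},\quad
 \ket{v'(z)}:=\sum_{i<c_1,\,j<c_2}\bar z^{\,i}z^{j}\ket{i,j},
\end{align*}
so that $\ketbra{v(z)}{v(z)}^\Gamma=\ketbra{v'(z)}{v'(z)}$. The functions $\bar z^{\,i}z^j$ on $\bb{C}$ are linearly independent. We can therefore choose distinct $z_1,\ldots,z_{p+q}$ for which the $\ket{v'(z_l)}$ are linearly independent. On the other hand, $\ket{v(z)}$ is a polynomial in $z$ of degree $c_1+c_2-2<p$, so by interpolation it always lies in the span of $\ket{v(z_1)},\ldots,\ket{v(z_p)}$. Hence
\begin{align*}
 \sum_{l\leq p}\ketbra{v(z_l)}{v(z_l)}-\varepsilon\sum_{l>p}\ketbra{v(z_l)}{v(z_l)}
\end{align*}
is nonzero and positive semidefinite for small $\varepsilon>0$. By Sylvester's law, its partial transpose has exactly $p$ positive and $q$ negative eigenvalues.

For the converse we use three standard facts about a polynomial map $\mu$ between complex vector spaces and the Zariski closure $V$ of its image \cite{Mum76}. First, $V$ is irreducible and is also the Euclidean closure of the image. Second, $\dim V$ is the maximal rank of the differential of $\mu$, which is attained on a dense open set. Third, if $V$ meets a linear subspace of codimension $p$, then the intersection has dimension at least $\dim V-p$.

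Use the spectral decomposition to write the witness as $F^\dagger F-G^\dagger G$, where $B:=(F,G)$ maps $\cl{H}$ onto $\bb{C}^p\oplus\bb{C}^q$. Put
\begin{align*}
 \mu(x_1,\ldots,x_N):=B(x_1\otimes\cdots\otimes x_N),\qquad x_t\in\bb{C}^{d_t}.
\end{align*}
Every point $(z_+,z_-)$ in the image of $\mu$ satisfies $\|z_-\|\leq\|z_+\|$, and so every point of $V$ does too. Thus $V$ meets the subspace $\{z_+=0\}$ exactly in the origin, which gives
\begin{align}\label{eq:dimV}
 \dim V\leq p.
\end{align}

Choose a point $x=(x_1,\ldots,x_N)$ at which $\mu(x)\neq0$ and the differential has rank $\dim V$. The range of the differential contains $\mu(x)$. It is spanned by the vectors $\mu(x_1,\ldots,\xi,\ldots,x_N)$, in which a single argument has been replaced by an arbitrary $\xi$. Extend $\mu(x)$ to a basis of this range using such vectors, and suppose that $c_t-1$ of them come from replacing the $t$th argument. Then $1+\sum_t(c_t-1)=\dim V\leq p$. Moreover, $x_t$ and the corresponding $c_t-1$ vectors $\xi$ are linearly independent, so they span a subspace $X_t\subseteq\bb{C}^{d_t}$ of dimension $c_t$.

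The restriction of $\mu$ to $X_1\times\cdots\times X_N$ still has a differential of rank $\dim V$ at $x$. As $V$ is irreducible, the image of this restriction is Zariski dense in $V$. Hence the linear space $B(X_1\otimes\cdots\otimes X_N)$ contains $V$. But $V$ spans $\bb{C}^{p+q}$, because product vectors span $\cl{H}$ and $B$ is onto. It follows that $p+q\leq\prod_tc_t$.
\end{proof}

For two parties, Eq.~\eqref{eq:box} implies the sharp, dimension-free bound
\begin{align*}
 q\leq (p-1)^2/4
\end{align*}
for the partial transpose of any state. In $3\otimes3$, the pairs with $q=1,2,3,4$ are exactly those with $p\geq3,4,5,5$, respectively, and $p+q\leq9$. These are the $13$ inertias found in \cite{FCXS22,LYSC24}. In $3\otimes4$, the pairs with $q=1,\ldots,6$ are exactly those with $p\geq3,4,5,5,6,6$ and $p+q\leq12$, which gives $28$ inertias.

Finally, we consider higher Schmidt rank. A Hermitian operator on $\bb{C}^m\otimes\bb{C}^n$ is \emph{$k$-block-positive} if it has nonnegative expectation in every vector of Schmidt rank at most $k$. Such an operator has at most $(m-k)(n-k)$ negative eigenvalues \cite{Sar08,JK10}. An and Lee \cite{AL26} recently showed that, when $m=n=k+1$, it is invertible unless it is positive semidefinite. Both facts are contained in the following classification.

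\begin{theorem}\label{thm:kblock}
Let $1\leq k<\min\{m,n\}$, $q\geq1$, and $p+q\leq mn$. There is a $k$-block-positive operator with exactly $p$ positive and $q$ negative eigenvalues if and only if
\begin{align*}
 q\leq ij\quad\text{and}\quad p\geq k(i+j+k)
\end{align*}
for some integers $1\leq i\leq m-k$ and $1\leq j\leq n-k$.
\end{theorem}

\begin{proof}
Given $i$ and $j$, the space $\bb{C}^{k+i}\otimes\bb{C}^{k+j}$ has a subspace of dimension $ij$ whose nonzero vectors all have Schmidt rank greater than $k$ \cite{CMW08}. Its codimension is $k(i+j+k)$. Form $P-\varepsilon Q$ from this subspace as in the previous proof, and extend it by zero. The result is $k$-block-positive, with $k(i+j+k)$ positive and $q$ negative eigenvalues. Adding the projection onto a subspace of its kernel raises the number of positive eigenvalues to $p$.

For the converse, define $B$ as before, and let $X:=\bb{C}^m$, $Y:=\bb{C}^n$, and $\phi(x,y):=B(x\otimes y)$. The argument for Eq.~\eqref{eq:dimV} applies to the polynomial map $\sum_{s=1}^k\phi(x_s,y_s)$. The range of its differential therefore satisfies
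\begin{align}\label{eq:terr}
 \dim\sum_{s=1}^k\big(\phi(x_s,Y)+\phi(X,y_s)\big)\leq p
\end{align}
for all choices of the $x_s$ and $y_s$.

Let $\psi:X\times Y\to Z$ be any bilinear map whose values span $Z$. Define its \emph{type} $(a,b)$ to be the codimensions of its left kernel $\{\xi:\psi(\xi,Y)=0\}$ and its right kernel $\{\eta:\psi(X,\eta)=0\}$. Clearly $\dim Z\leq ab$. We claim that if $Z\neq0$, then there are $x$ and $y$ such that, with $T:=\psi(x,Y)+\psi(X,y)$, the type $(a',b')$ of the induced map into $Z/T$ satisfies
\begin{align}\label{eq:type}
 a'<a,\qquad b'<b,\qquad \dim T\geq a'+b'+1.
\end{align}

Assuming the claim, apply it $k$ times, starting from $\phi$. By Eq.~\eqref{eq:terr}, each successive quotient has dimension at least $q\geq 1$, so this is possible. Let $(i,j)$ be the final type. Then $q\leq ij$, $i\leq m-k$, and $j\leq n-k$. After step $s$, the two entries of the type are at least $i+k-s$ and $j+k-s$. Adding up the dimensions removed and using Eq.~\eqref{eq:terr} again, we obtain
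\begin{align*}
 p\geq\sum_{s=1}^k\big(i+j+2(k-s)+1\big)=k(i+j+k).
\end{align*}

To prove the claim, choose $(x,y)$ so that $\dim T$ is maximal and $\psi(x,y)\neq0$. Both conditions hold on dense open sets. The linear map $\Lambda(\xi,\eta):=\psi(\xi,y)+\psi(x,\eta)$ has range $T$. Let $\Lambda'$ be the analogous map for any other pair $(x',y')$. By maximality, $\Lambda+t\Lambda'$ has rank at most $\dim T$ for every $t$. As in Flanders' argument \cite{Fla62}, this forces $\Lambda'(\ker\Lambda)\subseteq T$. Indeed, if $\Lambda w=0$ and $\Lambda'w\notin T$, then for small $t\neq0$ the range of $\Lambda+t\Lambda'$ contains both $\Lambda'w$ and a small perturbation of a basis of $T$, so its dimension is too large.

Now let $X_0:=\{\xi:\psi(\xi,y)\in\psi(x,Y)\}$. For each $\xi\in X_0$ there is an $\eta$ with $(\xi,\eta)\in\ker\Lambda$. Taking $x'=0$ and $y'$ arbitrary shows that $\psi(\xi,Y)\subseteq T$. Thus
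\begin{align*}
 a'\leq\operatorname{codim}X_0=\dim T-\dim\psi(x,Y).
\end{align*}
The space $X_0$ contains the left kernel of $\psi$, and also the vector $x$, which lies outside that kernel. So $a'<a$. By symmetry, $b'<b$ and $b'\leq\dim T-\dim\psi(X,y)$. Adding the two bounds gives
\begin{align*}
 a'+b'\leq\dim T-\dim\big(\psi(x,Y)\cap\psi(X,y)\big).
\end{align*}
The intersection contains $\psi(x,y)\neq0$, so Eq.~\eqref{eq:type} follows.
\end{proof}

In summary, requiring a subspace to be $1$-distillable across every cut costs no dimension beyond what genuine entanglement already requires. The bounds on the number of negative eigenvalues for the different cuts can likewise all be attained by one state. For partial transposes and for the witnesses considered here, we have also determined every inertia that occurs.

These results concern dimensions and signs, and they do not address robustness to noise. In particular, we have not optimized the constant $D^{-3D}$ in Theorem~\ref{thm:state}. It would be useful to know how much negativity can be guaranteed across every cut by a subspace of maximal dimension.

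A second question is whether the numbers of negative eigenvalues across different cuts can be prescribed independently. Theorem~\ref{thm:state} shows that they can all be maximal, and Theorem~\ref{thm:inertia} describes each cut separately, but we do not know which intermediate combinations occur.

\begin{thebibliography}{99}
\bibitem{P96} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
\bibitem{HHH98} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. \textbf{80}, 5239 (1998).
\bibitem{DSSTT00} D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, and A. V. Thapliyal, Phys. Rev. A \textbf{61}, 062312 (2000).
\bibitem{Wal02} N. R. Wallach, Contemp. Math. \textbf{305}, 291 (2002).
\bibitem{Par04} K. R. Parthasarathy, Proc. Indian Acad. Sci. (Math. Sci.) \textbf{114}, 365 (2004).
\bibitem{Joh13} N. Johnston, Phys. Rev. A \textbf{87}, 064302 (2013), arXiv:1305.0257.
\bibitem{SAS14} R. Sengupta, Arvind, and A. I. Singh, Phys. Rev. A \textbf{90}, 062323 (2014).
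\bibitem{JLP19} N. Johnston, B. Lovitz, and D. Puzzuoli, Quantum \textbf{3}, 172 (2019), arXiv:1906.04517.
\bibitem{DA18} M. Demianowicz and R. Augusiak, Phys. Rev. A \textbf{98}, 012313 (2018).
\bibitem{Dem22} M. Demianowicz, \emph{Universal construction of genuinely entangled subspaces of any size}, arXiv:2111.10193.
\bibitem{AHB19} S. Agrawal, S. Halder, and M. Banik, Phys. Rev. A \textbf{99}, 032335 (2019).
\bibitem{Ant22} K. V. Antipin, \emph{Construction of genuinely entangled multipartite subspaces from bipartite ones by reducing the total number of separated parties}, arXiv:2201.07918.
\bibitem{MKA23} O. Makuta, B. Kuzaka, and R. Augusiak, Quantum \textbf{7}, 915 (2023), arXiv:2203.16902.
\bibitem{ZGY26} H. Zhou, T. Gao, and F. Yan, \emph{Genuinely entangled subspaces and strongly nonlocal unextendible biseparable bases in four-partite systems}, arXiv:2603.09040.
\bibitem{Ran13} S. Rana, Phys. Rev. A \textbf{87}, 054301 (2013).
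\bibitem{SCZ20} Y. Shen, L. Chen, and L.-J. Zhao, \emph{Inertias of entanglement witnesses}, arXiv:2007.13041.
\bibitem{FCXS22} C. Feng, L. Chen, C. Xu, and Y. Shen, \emph{Inertia of two-qutrit entanglement witnesses}, arXiv:2204.09252.
\bibitem{LYSC24} Y. Liang, J. Yan, D. Si, and L. Chen, \emph{Inertia of partial transpose of positive semidefinite matrices}, J. Phys. A (2024).
\bibitem{DVA23} M. Demianowicz, K. Vogtt, and R. Augusiak, \emph{Completely entangled subspaces of entanglement depth $k$}, arXiv:2312.08474.
\bibitem{Mum76} D. Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties} (Springer, 1976), Chaps. 2 and 3.
\bibitem{Sar08} G. Sarbicki, J. Phys. A \textbf{41}, 375303 (2008).
\bibitem{JK10} N. Johnston and D. W. Kribs, J. Math. Phys. \textbf{51}, 082202 (2010).
\bibitem{AL26} J. An and S. Lee, \emph{A threshold for maximal Schmidt number from spectrum}, arXiv:2609.34255, Theorem 3.
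\bibitem{CMW08} T. Cubitt, A. Montanaro, and A. Winter, J. Math. Phys. \textbf{49}, 022107 (2008).
\bibitem{Fla62} H. Flanders, J. London Math. Soc. \textbf{37}, 10 (1962).
\end{thebibliography}

\end{document}
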